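\documentclass[12pt]{amsart}
\usepackage{amssymb,geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thm*}{Theorem}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\gap}{gap}
\newcommand{\cA}{\mathcal A}
\newcommand{\cR}{\mathcal R}

\begin{document}

\title[Rational approximation at the exceptional exponents]{Rational approximation in $L^1$, $H^1$\\ and at the other exceptional exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Bernstein type inequalities of Pekarskii and Stahl, which relate rational approximation in $L^p$ to Besov spaces, fail when $1/p$ is an integer. For these exponents, including $p=1$, we prove a substitute inequality and describe the rational approximation spaces in $L^p[-1,1]$ and in the Hardy space $H^p$. As applications, we obtain a sharp comparison with splines and show that in $L^1$ rational functions outperform piecewise rational functions of any fixed degree.
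\end{abstract}

\maketitle

\section{Introduction and notations}

Theorems of Peller, Pekarskii and Petrushev identify the functions having a given power rate of rational approximation in $BMO$, $H^p$ or $L^p$, $1<p<\infty$, by means of Besov spaces (see \eqref{known} below). The inequality behind the inverse theorems extends to $p\le1$, with the exception of $p=1,\frac12,\frac13,\dots$. For these values it is false and, to our knowledge, no description of the approximation spaces has been found. The purpose of this paper is to give one. The proof rests on a partition of the interval into $O(n)$ rings, on each of which a given rational function of degree $n$ has a well-controlled Laurent expansion. Exactly one term of this expansion is not accounted for by the Besov norm.

Let $\Omega=[-1,1]$. Unless stated otherwise,
\[
p=1/m,\qquad m\in\mathbb N,
\]
and $\|\cdot\|$ is the quasinorm of $L^p=L^p(\Omega)$. Thus $\|\cdot\|^p$ is subadditive. The parameters $k\in\mathbb N$, $\alpha$ and $\tau$ always satisfy
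\[
0<\alpha<k,\qquad 1/\tau=\alpha+1/p .
\]

\subsection{Some function spaces}

\subsubsection{Approximation spaces}
Let $\cR_n$ be the set of complex rational functions of degree at most $n$ without poles on $\Omega$, and let $R_n(f)=\inf_{r\in\cR_n}\|f-r\|$. For $0<q\le\infty$ put
\[
\cA^\alpha_q(L^p)=\big\{f\in L^p:\ \big(2^{\nu\alpha}R_{2^\nu}(f)\big)_{\nu\ge0}\in\ell^q\big\}.
\]
In particular, $q=\infty$ corresponds to $R_n(f)=O(n^{-\alpha})$. The space $\cA^\alpha_q(H^p)$ is defined in the same way in the unit disc $\mathbb D$, the poles being outside $\overline{\mathbb D}$.

A sequence belongs to the Lorentz space $\ell^{\tau,q}$ if the decreasing rearrangement $(\lambda_j)_{j\ge1}$ of its moduli satisfies $(2^{\nu/\tau}\lambda_{2^\nu})_{\nu\ge0}\in\ell^q$.

\subsubsection{Besov spaces and splines}
A function $u\in L^\tau$, on $\Omega$ or on the unit circle $\mathbb T$, belongs to $B^\alpha_\tau$ if
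\[
\int_0^1\big(t^{-\alpha}\omega_k(u,t)_\tau\big)^\tau\,\frac{dt}t<\infty,
\]
where $\omega_k(u,t)_\tau$ is the modulus of smoothness of order $k$ in $L^\tau$. We denote by $S_n(f)$ the distance in $L^p$ from $f$ to the piecewise polynomials of degree less than $k$ with at most $n$ pieces.

\subsection{Rings and atoms}
A \emph{ring} is a set
\[
A(a,\rho,h)=\{x\in\Omega:\ \rho<|x-a|<h\},\qquad a\in\Omega,\quad 0<h\le1,\quad 0\le\rho\le h/2 .
\]
An \emph{atom} is a function of one of the following two kinds:
\begin{itemize}
\item a \emph{polynomial atom} $\chi_IP$, where $I\subset\Omega$ is an interval and $\deg P<k$;
\item a \emph{pole atom} $c\,(x-a)^{-m}\chi_{A(a,\rho,h)}(x)$, where $\rho>0$ and $c\in\mathbb C$.
\end{itemize}
The quasinorm of a pole atom is comparable to $|c|\log^m(h/\rho)$.

The signs $\lesssim$ and $\asymp$, and the letter $C$, refer to constants that depend only on fixed parameters such as $m,k,\alpha,q$.

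\section{Main results}

\subsection{Background and main ingredients}
In 1973 E.A.~Sevast'yanov \cite{Sev} raised the problem of proving that
\begin{equation}\label{bern}
\|r^{(k)}\|_{L^\sigma}\le Cn^k\|r\|_{L^p},\qquad r\in\cR_n,\quad 1/\sigma=k+1/p .
\end{equation}
This was done by A.A.~Pekarskii \cite{Pek2} for $p>1$, and by Pekarskii and H.~Stahl \cite{PS} for $p<1$, $1/p\notin\mathbb N$. Together with results of P.~Petrushev \cite{Pet1,Pet2}, it leads to
\begin{equation}\label{known}
\cA^\alpha_\tau(L^p)=B^\alpha_\tau,\qquad 1<p<\infty .
\end{equation}
In this range rational functions and free knot splines have the same approximation spaces; see \cite{Huy} for a recent discussion. The analogues for $BMO$ and for $H^p$, $1<p<\infty$, go back to V.V.~Peller \cite{Pel} and Pekarskii \cite{Pek1}.

For $p=1/m$, inequality \eqref{bern} is known to fail \cite{PS}. Indeed, for $r=(x-i\varepsilon)^{-m}$ its two sides are of order $\log^{m+k}(1/\varepsilon)$ and $\log^m(1/\varepsilon)$. Our aims for these exponents are
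\begin{enumerate}
\item to find an inequality that replaces \eqref{bern}, and
\item to find the description that replaces \eqref{known}.
\end{enumerate}

There are two main ingredients. The first is the control of $r$ by the Blaschke product built from its poles and by the derivative of that product. This technique is used for Bernstein type inequalities by E.M.~Dyn'kin \cite{Dyn} and by A.~Baranov and R.~Zarouf \cite{BZ}. The second is a partition into rings. Related decompositions occur in adaptive approximation \cite{CDPX} and in the theory of complex cells \cite{BN}. For the direct theorem we also need a variant of D.J.~Newman's construction \cite{New}.

\subsection{Main results}

\subsubsection{A Bernstein type inequality}

\begin{thm}\label{T1}
Every $r\in\cR_n$, $n\ge1$, is the sum in $L^p$ of a series of atoms $g_j$, at most $Cn$ of which are pole atoms, such that
\begin{equation}\label{main}
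\Big(\sum_j\|g_j\|^s\Big)^{1/s}\le C_s\,n^{1/s-1/p}\,\|r\|\qquad\text{for all}\quad \frac1{k+m}<s\le p .
\end{equation}
\end{thm}

No assumption is made on the position or on the multiplicities of the poles.

\subsubsection{Description of the approximation spaces}

\begin{thm}\label{T2}
Let $0<q\le\infty$.

$(a)$ A function $f$ belongs to $\cA^\alpha_q(L^p)$ if and only if $f=\sum_jg_j$ in $L^p$, where the $g_j$ are atoms and $(\|g_j\|)_j\in\ell^{\tau,q}$.

$(b)$ In particular, $f\in\cA^\alpha_\tau(L^p)$ if and only if
\[
f(x)=u(x)+\sum_j\frac{c_j\,\chi_{A(a_j,\rho_j,h_j)}(x)}{(x-a_j)^m},\qquad
u\in B^\alpha_\tau,\quad \sum_j\Big(|c_j|\log^m\frac{h_j}{\rho_j}\Big)^\tau<\infty .
\]
\end{thm}

In the Hardy space, one family of fractions with two poles replaces both kinds of atoms.

\begin{thm}\label{T3}
A function $f$ belongs to $\cA^\alpha_\tau(H^p)$ if and only if $f=\sum_jG_j$, where
\begin{equation}\label{frac}
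G_j(z)=\frac{\gamma_j}{(1-\overline{a_j}z)^m(1-\overline{b_j}z)},\qquad a_j,b_j\in\mathbb D,\quad\gamma_j\in\mathbb C,
\end{equation}
and $\sum_j\|G_j\|_{H^p}^\tau<\infty$.
\end{thm}

\subsubsection{Comparison with piecewise approximation}

\begin{thm}\label{T4}
If $f\in L^{p_1}$ for some $p_1>p$ and $R_n(f)=O(n^{-\alpha})$, then
\[
S_n(f)=O\big((n^{-1}\log n)^\alpha\big).
\]
Moreover, there is a bounded $f$ with $R_n(f)=O(n^{-\alpha})$ and $S_n(f)\gtrsim(n^{-1}\log n)^\alpha$.
\end{thm}

\begin{rem*}
Without the extra integrability, no rate for $S_n(f)$ follows at all. It suffices to add disjointly supported pole atoms with quasinorms $2^{-j}$ and with $h_j/\rho_j$ growing fast enough.
\end{rem*}

One might hope to recover an equivalence with splines by allowing rational pieces. This is not possible. Let $S_n^D(f)$ be the distance in $L^1$ from $f$ to the piecewise rational functions with at most $n$ pieces, each of degree at most $D$.

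\begin{thm}\label{T5}
Let $p=1$. For every $\alpha>0$ and $D\in\mathbb N$ there is $f\in\cA^\alpha_\tau(L^1)$ such that $\sup_nn^\alpha S^D_n(f)=\infty$.
\end{thm}

Section \ref{s3} describes the local structure of a rational function. Theorems \ref{T1} and \ref{T2} are deduced in Section \ref{s4}, and Theorem \ref{T3} in Section \ref{s5}. Section \ref{s6} contains the proofs of Theorems \ref{T4} and \ref{T5}. In Section \ref{s7} we give a differential inequality that survives at the exceptional exponents.

\section{Local structure of a rational function}\label{s3}

The goal of this section is the following statement.

\begin{prop}\label{P}
Let $r\in\cR_n$, $n\ge1$. Up to a finite set, $\Omega$ is the disjoint union of at most $Cn$ rings $A=A(a,\rho,h)$, and there are numbers $M_A\ge\|r\chi_A\|$ with $\sum_AM_A^p\lesssim\|r\|^p$, such that on each ring
\[
r(x)=c_A(x-a)^{-m}+v_A(x).
\]
Here $|c_A|\lesssim M_A$, $c_A=0$ if $\rho=0$, and for every $j\ge0$
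\begin{equation}\label{v}
|v_A^{(j)}(x)|\le C_jM_A\,t^{-m-j}\Big(\frac th+\frac\rho t\Big),\qquad x\in A,\quad t=|x-a| .
\end{equation}
\end{prop}

\subsection{A partition into rings}

\begin{lem}\label{geo}
Let $Z\subset\mathbb C$ have at most $2n$ points. Up to a finite set, $\Omega$ is the disjoint union of at most $Cn$ rings $A(a,\rho,h)$ such that $h\le1/16$ and the annulus $\{\rho/8<|z-a|<8h\}$ does not meet $Z$.
\end{lem}

\begin{proof}
For $b\in Z$ let $b'$ be the nearest point of $\Omega$, and choose $b''\in\Omega$ with $|b''-b'|=\min(1,|b-b'|)$. Let $X$ consist of $\pm1$ and all the points $b',b''$. Put $L=32$. Call a ring \emph{free} if no $x\in X$ satisfies $\rho/L<|x-a|<Lh$.

A free ring has the required properties. First, $Lh\le2$ because $\pm1\in X$. Next, let $b\in Z$ and $|b-a|<8h$. Then $b'$ and $b''$ are within $16h$ of $a$, hence within $\rho/L$ of $a$. Therefore $|b-a|\le|b''-b'|+|b'-a|\le3\rho/L\le\rho/8$. It remains to partition $\Omega$ into $O(n)$ free rings.

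For a nonempty proper subset $Y\subset X$ put $\gap Y=\dist(Y,X\setminus Y)$. Call $Y$ a \emph{cluster} if $\gap Y\ge2L^2\diam Y$. Two clusters that meet are nested, since otherwise
\[
\gap Y'\le\diam Y<\gap Y\le\diam Y'<\gap Y' .
\]
Hence there are at most $2\,\#X$ clusters. Each of them gives a free ring
\[
A_Y=A(\min Y,\ L\diam Y,\ L^{-1}\gap Y).
\]
Let $d(x)=\dist(x,X)$. If $x\in A_Y$, then $Y=\{y\in X:|y-x|\le2d(x)\}$, so these rings are disjoint. The rest $T=\Omega\setminus(X\cup\bigcup_YA_Y)$ is a union of $O(n)$ intervals. We claim that
\begin{equation}\label{thick}
\int_T\frac{dx}{d(x)}\lesssim n .
\end{equation}

Let $x\in T$, $d=d(x)$, and let $a\in X$ satisfy $|x-a|=d$. There is $a'\in X$ with $d/(4L)\le|a-a'|\le4Ld$. If not, the set $Y=\{y\in X:|y-a|<d/(4L)\}$ would have $\diam Y\le d/(2L)$ and $\gap Y>3Ld$. It would then be a cluster with $x\in A_Y$.

Enumerate $X$ as $x_1,x_2,\dots$, choosing each $x_j$ as far as possible from the preceding points. Let $\delta_j$ be this distance, with $\delta_1=\infty$. The sequence $\delta_j$ is nonincreasing. Put $\ell=|a-a'|$, and let $i$ be the last index with $\delta_i>\ell/3$. Each of $a,a'$ lies within $\ell/3$ of one of $x_1,\dots,x_i$. The two points so obtained are distinct and at most $5\ell/3$ apart. The later one, $x_j$, thus satisfies $\ell/3<\delta_j\le5\ell/3$. We have shown that $T$ is covered by the sets
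\[
\{x:\ |x-x_j|\le C\delta_j,\ d(x)\ge\delta_j/C\},\qquad j\ge2,
\]
and \eqref{thick} follows.

Now cut $T$ into $O(n)$ intervals, on each of which the integral of $1/d$ is at most $1/L$. If such an interval has centre $a$ and length $2h$, then $2h/(d(a)+h)\le1/L$. Hence $d(a)\ge Lh$, and $A(a,0,h)$ is free.
\end{proof}

\subsection{A maximal estimate}
The map $\Phi(\zeta)=(\zeta+\zeta^{-1})/2$ takes $\mathbb D$ conformally onto $\widehat{\mathbb C}\setminus\Omega$. Let $B$ be the Blaschke product whose zeros are the preimages of the poles of $r$, counted with multiplicity and including poles at infinity. Define
\[
G(\Phi(\zeta))=-\log|B(\zeta)|,\qquad|\zeta|\le1 .
\]
Away from the poles, $G$ is continuous, nonnegative and subharmonic, and it vanishes on $\Omega$. Its Riesz measure $\mu$ there is the image of $|B'(\zeta)|\,|d\zeta|/2\pi$ under $\Phi:\mathbb T\to\Omega$. Thus $\mu$ has no point masses and $\mu(\Omega)=\deg r\le n$.

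\begin{lem}\label{max}
There is a function $r^*\ge|r|$ on $\Omega$ such that $\|r^*\|\lesssim\|r\|$ and
\begin{equation}\label{pt}
\log|r(z)|\le G(z)+\log r^*(x)+\frac3p\log\frac{C|z-x|}{\dist(z,\Omega)},\qquad z\in\mathbb C\setminus\Omega,\quad x\in\Omega .
\end{equation}
\end{lem}

\begin{proof}
The function $F=B\cdot(r\circ\Phi)$ is holomorphic on $\overline{\mathbb D}$, and $|F(e^{i\theta})|=|r(\cos\theta)|$. Let $\mathcal M$ be the Hardy--Littlewood maximal operator on $\mathbb T$, and define $r^*$ by
\[
r^*(\cos\theta)^{p/3}=\mathcal M(|F|^{p/3})(e^{i\theta}).
\]
The weight $|\sin\theta|$ satisfies the $A_3$ condition, so $\mathcal M$ is bounded on $L^3(|\sin\theta|\,d\theta)$ by Muckenhoupt's theorem \cite{Muc}. This gives $\|r^*\|\lesssim\|r\|$.

Write $z=\Phi(\zeta)$ and $x=\Phi(\xi)$, where $\xi\in\mathbb T$ is chosen so that $|\zeta-\xi|\le|\zeta-\overline\xi|$. Since $|F|^{p/3}$ is majorized by its Poisson integral,
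\[
|F(\zeta)|^{p/3}\lesssim\frac{|\zeta-\xi|}{1-|\zeta|}\,r^*(x)^{p/3}.
\]
With $\xi_0=\zeta/|\zeta|$ we have
\[
|z-x|=\frac{|\zeta-\xi|\,|\zeta-\overline\xi|}{2|\zeta|},\qquad
\dist(z,\Omega)\le\frac{(1-|\zeta|)\,|\zeta-\overline{\xi_0}|}{2|\zeta|},
\]
and $|\zeta-\overline{\xi_0}|\le|\zeta-\overline\xi|+2|\zeta-\xi|\le3|\zeta-\overline\xi|$. Hence $|\zeta-\xi|/(1-|\zeta|)\le3|z-x|/\dist(z,\Omega)$, which proves \eqref{pt}.
\end{proof}

\subsection{Proof of Proposition \ref{P}}
Let $Z$ consist of the finite poles of $r$ and of at most $n$ points that divide $\Omega$ into intervals of $\mu$-measure at most $1$. Take the partition of Lemma \ref{geo} and put $M_A=\|r^*\chi_A\|$. Then $M_A\ge\|r\chi_A\|$ and $\sum_AM_A^p\lesssim\|r\|^p$.

Fix $A=A(a,\rho,h)$. Let $t=2h$, or let $t=\rho/2$ if $\rho>0$. We show that
\begin{equation}\label{circ}
\max_{|z-a|=t}|r(z)|\lesssim M_A\,t^{-m}.
\end{equation}

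The closure of the annulus $V=\{t/3<|z-a|<3t\}$ misses $Z$. So it contains no pole, and $\mu(V)\le2$. By the Riesz decomposition,
\[
G=H-\int_Vg_V(\cdot,y)\,d\mu(y)\quad\text{in }V,
\]
where $H\ge G\ge0$ is harmonic and the Green function satisfies $g_V(x,y)\le\log(6t/|x-y|)$. The set $\{x\in\Omega:t/2\le|x-a|\le t\}$ contains a segment of length $t/2$. Since $G=0$ there, the mean of $H$ over this segment is at most $C$. By Harnack's inequality, $G\le H\le C$ on $\{t/2\le|z-a|\le2t\}$.

Now let $|z_0-a|=t$ and let $x\in\Omega$, $|x-a|\le4t$. Average \eqref{pt} over the disc $|z-z_0|<t/2$. On this disc $\log|r|$ is subharmonic, $G\le C$, and the mean of $\log(t/|\operatorname{Im}z|)$ is at most $C$. Hence $|r(z_0)|\lesssim r^*(x)$. The admissible points $x$ in $A$ form a set of measure at least $t/4$. Integrating the $p$-th power over this set gives \eqref{circ}.

Expand $r(z)=\sum_lc_l(z-a)^l$ in $\{\rho/8<|z-a|<8h\}$. If $\rho=0$, there are no negative powers, because $a$ is not a pole. By \eqref{circ},
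\[
|c_l|\lesssim M_A(2h)^{-m-l},\qquad |c_l|\lesssim M_A(\rho/2)^{-m-l}\quad(\rho>0),
\]
with constants independent of $l$. Put $c_A=c_{-m}$, so that $|c_A|\lesssim M_A$. Use the first bound for $l>-m$ and the second for $l<-m$. Summing two geometric series, we obtain
\[
|v_A(z)|\lesssim\frac{M_A}{|z-a|^m}\Big(\frac{|z-a|}h+\frac\rho{|z-a|}\Big),\qquad\frac{2\rho}3<|z-a|<\frac{3h}2 .
\]
Cauchy's estimates on the disc of radius $|x-a|/3$ about $x$ give \eqref{v}. \qed

\section{Proof of Theorems \ref{T1} and \ref{T2}}\label{s4}

\subsection{Proof of Theorem \ref{T1}}

\begin{lem}\label{mol}
Let $I$ be an interval with $|I|\lesssim t$. Suppose that $v\in C^k(I)$ satisfies $|v|\le bt^{-m}$ and $|v^{(k)}|\le bt^{-m-k}$. Then $v\chi_I$ is a sum of polynomial atoms $g$ with $\sum\|g\|^s\le C_sb^s$ for all $s>1/(k+m)$.
\end{lem}

\begin{proof}
Let $J$ be one of the $2^i$ dyadic subintervals of $I$ of generation $i$, and let $P_J$ be the Taylor polynomial of $v$ of degree $k-1$ at its centre. Then $|v-P_J|\lesssim bt^{-m}2^{-ik}$ on $J$. Denoting the parent of $J$ by $J'$, we have almost everywhere
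\[
v\chi_I=P_I\chi_I+\sum_{J\ne I}(P_J-P_{J'})\chi_J .
\]
Each of the $2^i$ terms of generation $i$ has quasinorm $\lesssim b\,2^{-i(k+m)}$.
\end{proof}

Take a ring $A$ from Proposition \ref{P}. For each $i\ge0$ with $2^{-i}h>\rho$, the set $\{x\in A:2^{-i-1}h<|x-a|\le2^{-i}h\}$ consists of at most two intervals. By \eqref{v}, Lemma \ref{mol} applies to $v_A$ on them with
\[
b_i=CM_A(2^{-i}+2^i\rho/h).
\]
Since $\sum_ib_i^s\lesssim M_A^s$, the function $v_A\chi_A$ is a sum of polynomial atoms with $\sum\|g\|^s\lesssim M_A^s$.

In particular $\|v_A\chi_A\|\lesssim M_A$. So the pole atom $(r-v_A)\chi_A$ also has quasinorm $\lesssim M_A$. Summing over the $O(n)$ rings and using H\"older's inequality, we get
\[
\sum_j\|g_j\|^s\lesssim\sum_AM_A^s\lesssim n^{1-s/p}\|r\|^s ,
\]
which is \eqref{main}. \qed

\subsection{Rational approximation of an atom}

\begin{lem}\label{newman}
There is $c>0$ such that $R_n(g)\lesssim e^{-c\sqrt n}\|g\|$ for all atoms $g$ and all $n\ge1$.
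\end{lem}

\begin{proof}
Let $N\ge k+m$ and $y_j=1-2^{-j}$. Put
\[
w(y)=\prod_{j=0}^N\frac{y-y_j}{1-y_jy},\qquad\eta(t)=\frac1{1+w(t^2)^{2N}} .
\]
The function $\eta$ has degree $O(N^2)$ and no real poles. Also $\eta(1/t)=1-\eta(t)$, because $w(1/y)=1/w(y)$.

On $[0,1]$ we have $|w(y)|\le y$. On $[y_j,y_{j+1}]$ the $j$-th factor is at most $1/2$, so $|w|\le1/2$ on $[0,1-2^{-N}]$. Consequently, with $\chi=\chi_{[-1,1]}$,
\[
|\eta(t)-\chi(t)|\le2^{-N}\min(|t|,|t|^{-1})^{2N}
\]
outside a subset of $\{1/2\le|t|\le2\}$ of measure $O(2^{-N})$. On that subset the difference is at most $1$. It follows that
\begin{equation}\label{eta}
\|t^l(\eta-\chi)\|_{L^p(\mathbb R)}\lesssim2^{-N},\qquad-m\le l<k .
\end{equation}

A polynomial atom has the form $\sum_{l<k}\gamma_lt^l\chi(t)$ with $t=(x-a)/h$ and $|\gamma_l|h^m\lesssim\|g\|$. A pole atom has the form
\[
\frac{\gamma}{(x-a)^m}\Big[\chi\Big(\frac{x-a}h\Big)-\chi\Big(\frac{x-a}\rho\Big)\Big],\qquad|\gamma|\lesssim\|g\| .
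\]
In both cases replace $\chi$ by $\eta$. The result belongs to $\cR_{CN^2}$; it has no pole at $a$ since $\eta(t)=1+O(t^{4N})$ near $0$. By \eqref{eta} and a change of variable, the error is $\lesssim2^{-N}\|g\|$.
\end{proof}

\subsection{Proof of Theorem \ref{T2}}
We use the elementary fact that, for any $\varepsilon,s>0$,
\begin{equation}\label{hardy}
(x_\nu)\in\ell^q\quad\Longrightarrow\quad\Big(\Big(\sum_\nu2^{-\varepsilon|N-\nu|}|x_\nu|^s\Big)^{1/s}\Big)_N\in\ell^q .
\end{equation}

\emph{Sufficiency in $(a)$.} Arrange the atoms so that $\lambda_j=\|g_j\|$ decreases, and put $x_\nu=2^{\nu/\tau}\lambda_{2^\nu}$. Fix $N$ and consider the atoms with $2^\nu\le j<2^{\nu+1}$. If $\nu\le N$, approximate each of them by Lemma \ref{newman} with degree $\lceil2^{(N-\nu)/2}\rceil$. The error is $\lesssim2^{-k(N-\nu)}\lambda_{2^\nu}$. If $\nu>N$, discard them. The total degree is at most $C2^N$, and
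\[
\big(2^{N\alpha}R_{C2^N}(f)\big)^p\lesssim\sum_{\nu\le N}2^{-(N-\nu)(k-\alpha)p}x_\nu^p+\sum_{\nu>N}2^{-(\nu-N)\alpha p}x_\nu^p .
\]
By \eqref{hardy}, $f\in\cA^\alpha_q(L^p)$.

\emph{Necessity in $(a)$.} Taking differences of almost best approximants, write $f=\sum_{\nu\ge0}f_\nu$ with $f_\nu\in\cR_{2^{\nu+1}}$ and $y_\nu=2^{\nu\alpha}\|f_\nu\|$ in $\ell^q$. Decompose each $f_\nu$ by Theorem \ref{T1}. By \eqref{main} with $s=p$, the series of all these atoms converges unconditionally to $f$. Let $(\lambda_j)$ be the decreasing rearrangement of their quasinorms.

Choose $\beta\in(\alpha,k)$ and put $1/s=\beta+m$. Apply \eqref{main} with the exponent $s$ for $\nu\le N$ and with the exponent $p$ for $\nu>N$. Chebyshev's inequality gives
\[
\lambda_{2^{N+1}}\lesssim2^{-N/s}\Big(\sum_{\nu\le N}2^{\nu\beta s}\|f_\nu\|^s\Big)^{1/s}+2^{-N/p}\Big(\sum_{\nu>N}\|f_\nu\|^p\Big)^{1/p}.
\]
Equivalently,
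\[
2^{N/\tau}\lambda_{2^{N+1}}\lesssim\Big(\sum_{\nu\le N}2^{-(N-\nu)(\beta-\alpha)s}y_\nu^s\Big)^{1/s}+\Big(\sum_{\nu>N}2^{-(\nu-N)\alpha p}y_\nu^p\Big)^{1/p}.
\]
By \eqref{hardy}, $(\lambda_j)\in\ell^{\tau,q}$.

\emph{Part $(b)$.} We have to check that $B^\alpha_\tau$ consists exactly of the sums of polynomial atoms with $\sum\|g_j\|^\tau<\infty$. For $g=\chi_IP$,
\[
\omega_k(g,t)_\tau^\tau\lesssim\|g\|_\infty^\tau\min\big(|I|,\ t+|I|(t/|I|)^{k\tau}\big).
\]
Since $\alpha\tau<\min(1,k\tau)$, integration yields
\begin{equation}\label{bes}
\|g\|_{B^\alpha_\tau}\lesssim\|g\|_\infty|I|^m\asymp\|g\| .
\end{equation}
The $\tau$-th power of the Besov quasinorm is subadditive, and one inclusion follows.

For the other one we use Petrushev's theorem (\cite{Pet2}; see also \cite[Chapter 12]{DL}), valid for all $0<p<\infty$: if $u\in B^\alpha_\tau$, then $u\in L^p$ and $\sum_\nu(2^{\nu\alpha}S_{2^\nu}(u))^\tau<\infty$. Thus $u=\sum u_\nu$, where $u_\nu$ is a sum of at most $2^{\nu+1}$ disjointly supported polynomial atoms and $\sum_\nu(2^{\nu\alpha}\|u_\nu\|)^\tau<\infty$. By H\"older's inequality, the atoms of $u_\nu$ satisfy $\sum\|g\|^\tau\lesssim(2^{\nu\alpha}\|u_\nu\|)^\tau$. \qed

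\section{Rational approximation in Hardy spaces}\label{s5}

In this section we prove Theorem \ref{T3}. We need two known facts. The first is part of P.~Oswald's description of analytic Besov spaces by moduli of smoothness \cite{Osw}. The second is the decomposition theorem of R.~Coifman and R.~Rochberg \cite{CR}, in the form given in \cite{ZZ}.

\begin{thm*}
$(i)$ If $u\in H^\tau$ has boundary values in $B^\alpha_\tau(\mathbb T)$, then
\[
\int_{\mathbb D}|u^{(k)}(z)|^\tau(1-|z|)^{(k-\alpha)\tau-1}\,dx\,dy<\infty .
\]
$(ii)$ If this integral is finite, $\tau\le1$ and $1/\tau-\alpha=m$, then
\[
u(z)=\sum_j\gamma_j\frac{1-|a_j|^2}{(1-\overline{a_j}z)^{m+1}},\qquad a_j\in\mathbb D,\quad\sum_j|\gamma_j|^\tau<\infty .
\]
\end{thm*}

The terms in $(ii)$ are of the form \eqref{frac}, and their $H^p$ quasinorms are comparable to $|\gamma_j|$.

\begin{proof}[Proof of Theorem \ref{T3}]
For sufficiency, keep the $2^N$ largest terms and apply \eqref{hardy} to the tail, as in the proof of Theorem \ref{T2}.

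Conversely, let $f\in\cA^\alpha_\tau(H^p)$. Put $\phi(x)=(1+2ix)/(1-2ix)$. The interiors of the arcs $\pm\phi(\Omega)$ cover $\mathbb T$. Let $1=\kappa_++\kappa_-$ be a smooth partition of unity subordinate to them. Composition with $\phi$ preserves degrees, so $f\circ\phi\in\cA^\alpha_\tau(L^p)$. By Theorem \ref{T2},
\[
\kappa_+f=\sum_j\widetilde g_j,\qquad\widetilde g_j=\kappa_+\cdot(g_j\circ\phi^{-1}),\qquad\sum_j\|g_j\|^\tau<\infty .
\]

We claim that for every atom $g$ there is a fraction $G$ of the form \eqref{frac} such that $\widetilde g-G$, as a function of the angle, is a sum of polynomial atoms $e$ with $\sum\|e\|^\tau\lesssim\|g\|^\tau$. For a polynomial atom $g=\chi_IP$, take $G=0$ and apply Lemma \ref{mol} with $t=|I|$ and $b=C\|g\|$.

Now let $g$ be a pole atom with parameters $c,a,\rho,h$. Write $z=\phi(a)e^{i\theta}$, $|\theta|\le\pi$. Then $\widetilde g=c\,\psi(\theta)\theta^{-m}\chi_E(\theta)$, where
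\[
\psi(\theta)=\kappa_+(z)\Big(\frac\theta{\phi^{-1}(z)-a}\Big)^m,\qquad E=\{\theta:\ \rho<|\phi^{-1}(z)-a|<h\}.
\]
The function $\psi$ is bounded in $C^{k+1}[-\pi,\pi]$, uniformly in $a$. The set $E$ consists of one interval on each side of $0$, with endpoints at distances comparable to $\rho$ and to $h$. Put
\[
G(z)=c\,\psi(0)\Big(\frac i{e^{i\theta}-1-\rho}\Big)^m\frac h{1+h-e^{i\theta}} .
\]
This is a fraction of the form \eqref{frac}.

Let $t=|\theta|$ and $0\le j\le k$. On $E$, each of the functions
\[
\psi(\theta)-\psi(0),\qquad\frac{i\theta}{e^{i\theta}-1-\rho}-1,\qquad\frac h{1+h-e^{i\theta}}-1
\]
has $j$-th derivative $O(t^{-j}(\rho/t+t/h))$. Between the two intervals of $E$ we have $|\partial_\theta^jG|\lesssim|c|\rho^{-m-j}$. Beyond them, $|\partial_\theta^jG|\lesssim|c|\,h\,t^{-m-1-j}$. Thus, away from the endpoints of $E$,
\[
|\partial_\theta^j(\widetilde g-G)|\lesssim|c|\,t^{-m-j}\Big[\min\Big(\frac t\rho,\frac\rho t\Big)+\min\Big(\frac th,\frac ht\Big)\Big].
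\]
Apply Lemma \ref{mol} on the intervals $2^{-i-1}\pi<\pm\theta<2^{-i}\pi$, cut at the endpoints of $E$. The $\tau$-th powers of the bracket have a bounded sum over these scales, and $|c|\lesssim\|g\|$. This proves the claim.

The claim implies $\|G\|_{H^p}\lesssim\|g\|$. Treat $\kappa_-f$ in the same way, and use \eqref{bes}, which also holds on $\mathbb T$. We obtain
\[
f=\sum_jG_j+u,\qquad\sum_j\|G_j\|_{H^p}^\tau<\infty,\quad u\in B^\alpha_\tau(\mathbb T).
\]
The series converges in $H^p$, so $u\in H^p\subset H^\tau$. It remains to expand $u$ by the theorem quoted above.
\end{proof}

\section{Comparison with piecewise approximation}\label{s6}

\subsection{Proof of Theorem \ref{T4}}
Here the constants may depend on $f$. By Theorem \ref{T2}, $f=\sum g_j$ with $\|g_j\|^p\lesssim j^{-1-\alpha p}$. Hence $\|\sum_{j>n}g_j\|\lesssim n^{-\alpha}$.

Let $E$ be the union of the $n^{-K}$-neighbourhoods of the centres of the pole atoms among $g_1,\dots,g_n$. If $K$ is large enough, H\"older's inequality gives $\|f\chi_E\|\lesssim n^{-\alpha}$.

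Fix $\vartheta\in(\alpha/k,1)$. Let $g_j$, $j\le n$, be a pole atom with centre $a$. The part of its support where $|x-a|\ge n^{-K}$ splits into $O(\log n)$ intervals, on each of which $|x-a|$ varies by a factor of at most $2$. Divide each of them into $N_j=\lceil(n/j)^\vartheta\rceil$ equal parts, and replace $g_j$ by a Taylor polynomial on each part. The pointwise error is $\lesssim N_j^{-k}|g_j(x)|$.

Add these approximants and the polynomial atoms with $j\le n$, and set the sum equal to zero on $E$. We get a piecewise polynomial with $O(n\log n)$ pieces. The $p$-th power of its distance to $f$ is
\[
\lesssim n^{-\alpha p}+\sum_{j\le n}(j/n)^{\vartheta kp}j^{-1-\alpha p}\lesssim n^{-\alpha p}.
\]
This proves the upper estimate.

For the example, take for each large $\nu$ a family of $2^\nu$ pole atoms with
\[
h_\nu=2^{-\nu}\nu^{-2},\qquad\rho_\nu=2^{-\nu(1+\alpha p)},\qquad c_\nu=(\rho_\nu/\nu)^m .
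\]
Choose the centres so that all the intervals $(a-h_\nu,a+h_\nu)$ are disjoint and lie in $\Omega$. The sum $f$ of these atoms satisfies $|f|\le1$. An atom of level $\nu$ has quasinorm $\asymp2^{-\nu/\tau}$, so $R_n(f)=O(n^{-\alpha})$ by Theorem \ref{T2}.

The supports of level $\nu$ contain $n_\nu\asymp\nu2^\nu$ disjoint intervals of the form $(a+t,a+2t)$. By scaling, the distance from $f$ to the polynomials of degree less than $k$ on each of them is a fixed positive multiple of $c_\nu$. If $n\le n_\nu/2$, at least half of these intervals contain no knot. Hence $S_n(f)^p\gtrsim n_\nu c_\nu^p\asymp2^{-\nu\alpha p}$. Taking the least such $\nu$ completes the proof. \qed

\subsection{Proof of Theorem \ref{T5}}
Now $m=1$ and $1/\tau=\alpha+1$. For an interval $J=[a-h,a+h]\subset\Omega$ and $s\in\mathbb N$, let
\[
g_{J,s}=(x-a)^{-1}\chi_{A(a,4^{-s}h,h)},\qquad\|g_{J,s}\|=2s\log4 .
\]
The \emph{$s$-children} of $J$ are the intervals $a+4^{-j}h\,[2,3]$, $1\le j\le s$. They are disjoint and lie in the support of $g_{J,s}$.

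Given positive integers $s_0,\dots,s_D$, put $\mathcal J_0=\{\Omega\}$ and let $\mathcal J_{i+1}$ consist of the $s_i$-children of the members of $\mathcal J_i$. Let $n_i=\#\mathcal J_i$, so that $n_{i+1}=n_is_i$. Define
\[
F=\sum_{i=0}^Dc_i\sum_{J\in\mathcal J_i}g_{J,s_i},\qquad c_i=n_i^{-\alpha-1}s_i^{-1}.
\]
The $\tau$-th powers of the norms of these atoms add up to $(D+1)(2\log4)^\tau$. Note also that $c_i\ge s_i^\alpha c_D$ for $i<D$.

Fix $T\in\mathcal J_{D+1}$. The affine change of variable that maps $T$ onto $[0,1]$, normalized to preserve the $L^1$ norm, turns $F|_T$ into
\[
F_T(x)=\sum_{i=0}^D\frac{c_i}{x+d_i},\qquad d_D=2,\qquad4d_{i+1}\le d_i\le3\cdot8^{s_{i+1}+\dots+s_D}\quad(i<D).
\]
We claim that every rational function $g$ of degree at most $D$ satisfies
\begin{equation}\label{low}
\varepsilon:=\|F_T-g\|_{L^1[0,1]}\gtrsim\min_ic_id_i^{-2D-2}.
\end{equation}

By Chebyshev's inequality, there are points $x_0,\dots,x_D,y_0,\dots,y_D$ in $[0,1]$, at mutual distances $\gtrsim1$, at which $|F_T-g|\lesssim\varepsilon$. Consider the Loewner matrices
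\[
L(u)=\Big(\frac{u(x_j)-u(y_l)}{x_j-y_l}\Big)_{j,l=0}^D .
\]
If $g=P/Q$, the polynomial $(P(x)Q(y)-P(y)Q(x))/(x-y)$ has degree less than $D$ in $x$. So $L(g)$ is singular, and the least singular value of $L(F_T)$ is $\lesssim\varepsilon$. On the other hand,
\[
L(F_T)=-U\operatorname{diag}(c_i)\,V^{\mathsf T},\qquad U_{ji}=\frac1{x_j+d_i},\quad V_{li}=\frac1{y_l+d_i}.
\]

Let $\gamma$ be a vector with $|U\gamma|\le1$. Write $\sum_i\gamma_i/(x+d_i)=W(x)/\prod_l(x+d_l)$, where $\deg W\le D$. Then $|W(x_j)|\lesssim\prod_ld_l$, and Lagrange interpolation gives $|W(-d_i)|\lesssim d_i^D\prod_ld_l$. Since $|d_l-d_i|\ge d_l/2$ for $l\ne i$, we get $|\gamma_i|\lesssim d_i^{D+1}$. Thus $U$ is invertible, and the $i$-th row of $U^{-1}$ has norm $\lesssim d_i^{D+1}$. The same holds for $V$. Therefore $L(F_T)^{-1}$ has norm $\lesssim\sum_id_i^{2D+2}/c_i$, and \eqref{low} follows.

Let $s_D=s$ be arbitrary. Choose $s_{D-1},\dots,s_0$ successively so that
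\[
s_i^\alpha\ge\big(3\cdot8^{s_{i+1}+\dots+s_D}\big)^{2D+2}.
\]
Then \eqref{low} gives $\varepsilon\gtrsim c_D$ for every $T$. A partition into $n=\lceil n_{D+1}/2\rceil$ pieces leaves at least half of the intervals $T$ uncut. Hence
\[
S^D_n(F)\gtrsim n_{D+1}c_D=n_D^{-\alpha}\asymp s^\alpha n^{-\alpha},
\]
with constants independent of $s$.

Finally, for $l\ge1$ take such a function with $s^\alpha\ge4^l$. Transplant these functions to disjoint subintervals of $\Omega$, preserving the $L^1$ norm, and call the results $F_l$. Atoms go to atoms of the same norm. So $f=\sum_l2^{-l}F_l$ belongs to $\cA^\alpha_\tau(L^1)$ by Theorem \ref{T2}, while $\sup_nn^\alpha S_n^D(f)\gtrsim2^l$ for every $l$. \qed

\section{Remarks on Sevast'yanov's inequality}\label{s7}

Proposition \ref{P} attributes the failure of \eqref{bern} to the functions $c(x-a)^{-m}$. These are annihilated by the quadratic expression
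\[
Q(r)=m\,rr''-(m+1)(r')^2 .
\]
If $|r'|$ is replaced by $|Q(r)|^{1/2}$, which has the same homogeneity, the case $k=1$ of \eqref{bern} becomes true.

\begin{thm}
Let $p=1/m$ and $\sigma=1/(m+1)$. Then
\[
\big\|\,|Q(r)|^{1/2}\big\|_{L^\sigma}\lesssim n\,\|r\|,\qquad r\in\cR_n,
\]
and the order of growth in $n$ is sharp.
\end{thm}

\begin{proof}
On a ring $A$ from Proposition \ref{P}, expand $Q(c_A(x-a)^{-m}+v_A)$. The term that is quadratic in $c_A$ vanishes. By \eqref{v} and the bound $|c_A|\lesssim M_A$,
\[
|Q(r)(x)|\lesssim M_A^2\,t^{-2m-2}\Big(\frac th+\frac\rho t\Big),\qquad t=|x-a| .
\]
Therefore
\[
\int_A|Q(r)|^{\sigma/2}\,dx\lesssim M_A^\sigma\int_\rho^h\Big(\frac th+\frac\rho t\Big)^{\sigma/2}\frac{dt}t\lesssim M_A^\sigma .
\]
By H\"older's inequality, $\sum_AM_A^\sigma\lesssim n^{1-\sigma/p}\|r\|^\sigma=(n\|r\|)^\sigma$.

For sharpness, take the Chebyshev polynomial $T_n$. We have $\|T_n\|\lesssim1$, whereas $|Q(T_n)|\gtrsim n^2$ on $[-\frac12,\frac12]$ for large $n$.
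\end{proof}

\end{document}
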